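\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\claim}[2]{\begin{equation}\parbox{0.88\linewidth}{\em #2}\label{#1}\end{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\begin{document}
\title{Four-coloring almost all graphs on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every surface, a uniformly random $n$-vertex graph embeddable in it is $4$-colorable with probability tending to one. This proves a conjecture of Chapuy, Fusy, Gim\'enez, Mohar and Noy. We prove the same for random triangulations. In particular, Gr\"unbaum's edge-coloring conjecture, which is false in general, holds for almost all triangulations of every surface.
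\end{abstract}

\section{Introduction}

We are interested in how much of the Four Color Theorem~\cite{AH,RSST} survives on surfaces other than the sphere.

\begin{theorem}\label{thm:4ct}
Every planar graph is $4$-colorable.
\end{theorem}

Two other classical results, the five color theorem and Gr\"otzsch's theorem for graphs of girth five, survive with finitely many exceptions. Thomassen~\cite{ThoCrit,ThoGirth} proved that each surface admits only finitely many $6$-critical graphs, and only finitely many $4$-critical graphs of girth at least five. Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{DKT3} found the right order of magnitude in the latter case.

\begin{theorem}\label{thm:dkt}
A $4$-critical graph of girth at least five and Euler genus $g$ has $O(g)$ vertices.
\end{theorem}

Postle and Thomas~\cite{PT} derived linear bounds for both problems from linear isoperimetric inequalities for critical graphs in a disk. A consequence of these results is that a graph with no short non-contractible cycle is $5$-colorable, and is $3$-colorable if its girth is at least five.

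Nothing of this kind is true for four colors. Fisk~\cite{Fisk} observed that a triangulation with exactly two vertices of odd degree is not $4$-colorable if these two vertices are adjacent. Every surface other than the sphere has such triangulations in which all non-contractible cycles are as long as we wish. Four-coloring is also the only remaining case of Thomassen's program on the complexity of coloring graphs of given girth on a fixed surface; see~\cite{DKT4,PT}.

One may still hope that the obstructions are rare. Let $\GG_\Sigma(n)$ be the set of graphs with vertex set $\{1,\ldots,n\}$ that can be embedded in a surface $\Sigma$. Chapuy, Fusy, Gim\'enez, Mohar and Noy~\cite{CFGMN} showed that almost all of these graphs have chromatic number four or five, and conjectured that the correct value is four. We prove their conjecture.

\begin{theorem}\label{thm:graphs}
For every surface $\Sigma$, the proportion of $4$-colorable graphs in $\GG_\Sigma(n)$ tends to $1$ as $n\to\infty$.
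\end{theorem}

The reason is not that a typical member of $\GG_\Sigma(n)$ has few edges. Let $\TT_\Sigma(n)$ be the set of simple triangulations of $\Sigma$ with vertex set $\{1,\ldots,n\}$.

\begin{theorem}\label{thm:triang}
For every surface $\Sigma$, the proportion of $4$-colorable triangulations in $\TT_\Sigma(n)$ tends to $1$ as $n\to\infty$.
\end{theorem}

Gr\"unbaum~\cite{Gru} conjectured that the dual of every triangulation of an orientable surface is $3$-edge-colorable, and Kochol~\cite{Koc} found counterexamples. A $4$-coloring of a triangulation by the elements of $\mathbb{Z}_2^2$ gives a $3$-edge-coloring of the dual by taking differences. Hence, by Theorem~\ref{thm:triang}, the conjecture holds for almost all triangulations of every surface, orientable or not.

Both theorems rest on a deterministic statement. Let us call an embedded graph $G$ \emph{$(R,L)$-flat} if all its non-contractible cycles have length at least $5L$, and for every tree $T\subseteq G$ with $\ell\ge L$ edges, at most $R^6\ell$ vertices of $G$ are at distance at most $R$ from $T$. We show that in a flat graph, the failure of $4$-colorability can be repaired in many independent ways.

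\begin{theorem}\label{thm:flat}
For every surface $\Sigma$ and every sufficiently large integer $R$, there exists $k$ with the following property. Let $N$ be an integer, let $L$ be sufficiently large in terms of $\Sigma$, $R$ and $N$, and let $G$ be an $(R,L)$-flat graph in $\Sigma$. Then there exist pairwise disjoint sets $F_1,\ldots,F_N\subseteq E(G)$ of size at most $k$ such that $G-F_j$ is $4$-colorable for every $j$. Furthermore, the ends of the edges in these sets have degree at most $k$.
\end{theorem}

This is related to a question of Albertson~\cite{Alb} (see also~\cite{KT}), who asked whether deleting a bounded number of vertices makes a graph on a fixed surface $4$-colorable. For our purposes it is essential to have many disjoint sets, and to delete edges rather than vertices, whose degrees could be large.

Let us outline the proof. Inoue, Kawarabayashi, Miyashita, Mohar, Thomassen and Thorup~\cite{linear} recently showed that a planar triangulation contains linearly many D-reducible configurations or short separating cycles. This gives a linear isoperimetric inequality for irreducible disks, which takes the place of the inequalities for critical graphs used in~\cite{DKT3,PT}. Reducibility depends on Kempe chains not crossing, and on a surface they may cross. However, we show in Section~\ref{sec:kempe} that they can do so at only $O(g)$ holes at a time. In Sections~\ref{sec:disk} and~\ref{sec:flat}, we use this to add many distant vertices to a $4$-colorable subgraph at once, and obtain Theorem~\ref{thm:flat}. Section~\ref{sec:growth} bounds the growth of neighborhoods in random maps. In Section~\ref{sec:random}, we conclude that random graphs have flat cores, and a switching argument then shows that one of the sets $F_j$ is likely to be missing from the graph.

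Theorem~\ref{thm:4ct} and the two results quoted in Section~\ref{sec:summary} have computer-assisted proofs; the arguments of this paper do not use a computer. They do not decide the worst-case complexity of $4$-coloring on a fixed surface.

\section{Definitions}

Graphs are finite and simple. Multigraphs may have parallel edges, but no loops. A \emph{coloring} is always a proper $4$-coloring. Surfaces are compact, connected and without boundary. By Theorem~\ref{thm:4ct} there is nothing to prove for the sphere, and thus we fix a surface $\Sigma$ of Euler genus $g\ge1$. We write $\chi=2-g$ for its Euler characteristic.

The \emph{edge-width} of a graph embedded in $\Sigma$ is the length of its shortest non-contractible cycle. The \emph{face-width} is the least number of points in which a non-contractible closed curve meets the graph. A \emph{polyhedral map} is a $3$-connected graph embedded with face-width at least three. Equivalently~\cite{MT}, every face is a disk bounded by a cycle, and any two of these cycles are disjoint or meet in a vertex or an edge. A \emph{triangulation} is a polyhedral map whose faces have length three.

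Maps are considered up to homeomorphism. A map is \emph{rooted} if a flag (an end and a side of an edge) is distinguished. The labelled and the rooted versions of a polyhedral map with $a$ vertices and $m$ edges are in the ratio $a!:4m$. Thus, when $a$ and $m$ are fixed, it makes no difference whether we compute proportions among labelled or among rooted maps.

A \emph{pairing} is a partition of the four colors into two pairs, and to \emph{switch} a color means to replace it by the other color in its pair. A partition of $\{1,\ldots,l\}$ is \emph{crossing} if there are $i_1<i_2<i_3<i_4$ such that $i_1,i_3$ belong to one block and $i_2,i_4$ to another. A set $\Phi$ of sequences of $l$ colors is \emph{consistent} if for every $\tau\in\Phi$ and every pairing, there exists a non-crossing partition of $\{1,\ldots,l\}$ such that
\begin{itemize}
\item on each block, $\tau$ only uses colors from one pair, and
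\item switching the colors of $\tau$ on any union of blocks gives a member of $\Phi$.
\end{itemize}

A \emph{triangulated disk} is a plane graph $D$ whose outer face is bounded by a cycle, its \emph{ring}, and whose other faces are triangles. The vertices not in the ring are \emph{internal}. We say that $D$ is \emph{reducible} if it has an internal vertex and every non-empty consistent set of colorings of the ring contains a coloring that extends to $D$. The free completion of a D-reducible configuration is reducible in this sense. Indeed, taking differences of colors in $\mathbb{Z}_2^2$ turns a consistent set of colorings of the ring into a consistent set of edge-colorings as defined in~\cite{RSST}, since each of our partitions can be coarsened to one given by a planar matching of the edges that join the two pairs.

We say that $D$ \emph{appears} in a plane multigraph if there is a continuous map from the closed disk of $D$ to the sphere that is injective on the open disk and takes vertices, edges and inner faces onto vertices, edges and faces. Note that distinct vertices of the ring may have the same image.

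\section{Results from \cite{linear} and \cite{projective}}\label{sec:summary}

A cycle in a triangulation of the sphere is \emph{obstructing} if it has length at most four and a vertex on each side, or length five and at least two vertices on each side. The following is a weaker form of \cite[Corollary~3.4]{linear}.

\begin{theorem}\label{thm:linear}
There exist $c>0$ and $d\ge5$ such that every $n$-vertex triangulation of the sphere has $\lfloor cn\rfloor$ pairwise disjoint sets of vertices, each of which is either the vertex set of an obstructing cycle, or the set of internal vertices of a reducible disk that appears in the triangulation and whose ring has length at most $d$.
\end{theorem}

From now on, we require the ring of a reducible disk to have length at most $d$. To deal with obstructing $5$-cycles, we need the main result of Inoue, Kawarabayashi, Miyashita, Mohar and Sonobe~\cite{projective}.

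\begin{theorem}\label{thm:projective}
Every cyclically $4$-edge-connected cubic graph in the projective plane other than the Petersen graph is $3$-edge-colorable.
\end{theorem}

The analysis of short rings in the next proof goes back to Birkhoff~\cite{Bir}; the four kinds of sets on a $5$-cycle also occur in~\cite{DL}.

\begin{lemma}\label{lem:short}
If a triangulated disk contains a cycle of length at most four with a vertex inside, or a $5$-cycle with at least two vertices inside, then a reducible disk appears in it.
\end{lemma}
\begin{proof}
Choose such a cycle $C$ with the fewest faces inside, and let $D$ be the triangulated disk that it bounds. Then $C$ has no chord in $D$. We show that $D$ is reducible. For $|C|=3$ this is Theorem~\ref{thm:4ct}. Otherwise, let $\Phi$ be a non-empty consistent set of colorings of $C$. Permuting the colors does not affect extendability, so we describe colorings only up to permutation.

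Suppose that $C=v_1v_2v_3v_4$. Take a member of $\Phi$ and a pairing that separates the colors of $v_1,v_3$ from those of $v_2,v_4$. By symmetry, we can assume that $v_1$ forms a block by itself. Switching it changes whether $v_1$ and $v_3$ have the same color. Hence $\Phi$ contains all colorings in which $v_2$ and $v_4$ agree, or all in which they differ. We apply Theorem~\ref{thm:4ct} to $D$ with $v_2$ and $v_4$ identified or joined by an edge, respectively.

Suppose now that $|C|=5$. Index the edges of $C$ by $\mathbb{Z}_5$, regard the colors as elements of $\mathbb{Z}_2^2$, and give each edge the difference of the colors of its ends. One value occurs three times and the other two occur once, say on the edges $i$ and $j$. The unordered pair $ij$ determines the coloring. Consider $ij\in\Phi$ and the pairing that puts the colors of the ends of the edge $i$ together. The other four edges cut $C$ into four paths. Each path lies within a block, since the members of $\Phi$ are proper, and two opposite paths are blocks by themselves. Switching the one next to the edge $j$ shows the following.
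\claim{cl:five}{If $ij\in\Phi$, then $ij'\in\Phi$ for one of the two neighbors $j'$ of $j$ in the cyclic order on $\mathbb{Z}_5\setminus\{i\}$.}

The five pairs of consecutive indices are the colorings that use three colors. If all of them are in $\Phi$, we apply Theorem~\ref{thm:4ct} to $D$ with a new vertex adjacent to all of $C$. If some but not all are in $\Phi$, we can assume that $01\in\Phi$ and $12\notin\Phi$. By (\ref{cl:five}), we have $14\in\Phi$, and either $04\in\Phi$, or $02\in\Phi$ and thus also $24\in\Phi$. The set $\{01,14,04\}$ consists of all colorings in which two particular non-adjacent vertices agree, and $\{01,14,02,24\}$ of all colorings that are proper on two particular chords with a common end. We apply Theorem~\ref{thm:4ct} after identifying the vertices or adding the chords outside of $D$.

If $\Phi$ contains no consecutive pair, then by (\ref{cl:five}) it contains all five other pairs, and we need a coloring of $D$ with four colors on $C$. Attach to $C$ a M\"obius strip triangulated by the five diagonals of $C$, obtaining a triangulation of the projective plane. A triangle that uses one diagonal is non-contractible, and every other triangle bounds a face. Hence the dual is cyclically $4$-edge-connected. It has more than ten vertices, and by Theorem~\ref{thm:projective} it has a $3$-edge-coloring, which gives a coloring of $D$. If only three colors appeared on $C$, we could replace $D$ by a wheel and obtain a $3$-edge-coloring of the dual of $K_6$, which is the Petersen graph. This is impossible.
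\end{proof}

\begin{lemma}\label{lem:iso}
There exists $\gamma>0$ such that if no reducible disk appears in a triangulated disk $D$ with ring $C$, then $|V(D)|\le\gamma|C|$.
\end{lemma}
\begin{proof}
Let $\gamma=2/c$. Add a vertex adjacent to all of $C$ and apply Theorem~\ref{thm:linear}. If $|V(D)|>\gamma|C|$, we obtain at least $2|C|>|C|+1$ disjoint sets, and one of them consists of internal vertices of $D$. This yields a reducible disk, either directly or by Lemma~\ref{lem:short}.
\end{proof}

\section{Kempe chains on a surface}\label{sec:kempe}

Let $w$ be a vertex of an embedded multigraph, and let $wv_1,\ldots,wv_l$ be the incident edges in their cyclic order. The \emph{trace at $w$} of a coloring $\phi$ defined on the neighbors of $w$ is the sequence $(\phi(v_1),\ldots,\phi(v_l))$. In the plane, the traces of all colorings form a consistent set. On a surface we have the following substitute. Let us remark that in the plane, Kempe changes for many holes at once were used in~\cite{linear}.

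\begin{lemma}\label{lem:holes}
There exists an integer $\kappa$ with the following property. Let $H$ be a multigraph embedded in $\Sigma$ and let $W$ be an independent set of vertices of degree at most $d$ such that $H-W$ is $4$-colorable. For $w\in W$, let $\Phi_w$ be the set of traces at $w$ of the colorings of $H-W$. Then $\Phi_w$ has a non-empty consistent subset for all but at most $\kappa g$ vertices $w\in W$.
\end{lemma}
\begin{proof}
Consider a coloring of $H-W$ and a pairing. A \emph{chain} is a component of the subgraph of $H-W$ induced by the vertices whose colors belong to one pair. The chains partition the edges at each $w\in W$, and we say that $w$ is \emph{crossed} if this partition is crossing.
\claim{cl:crossed}{For each coloring and each pairing, at most $2g$ vertices are crossed.}
\begin{subproof}
For each crossed vertex, select two chains that alternate around it. Paint every chain red or blue at random. For some outcome, the two selected chains are painted differently for a set $W'$ of at least half of the crossed vertices. For $w\in W'$, we obtain a cycle $A_w$ through $w$ and a red chain, and a cycle $B_w$ through $w$ and a blue chain, which cross at $w$ and are otherwise disjoint. Moreover, $A_w$ and $B_{w'}$ are disjoint when $w\neq w'$. The matrix of their intersection numbers modulo two is therefore the identity. It follows that the cycles $A_w$ are independent in $H_1(\Sigma;\mathbb{Z}_2)$, which has dimension $g$.
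\end{subproof}

Choose a coloring of $H-W$ uniformly at random, and let $\eta_w$ be the probability that $w$ is crossed for at least one of the three pairings. By (\ref{cl:crossed}), we have $\sum_w\eta_w\le6g$.

Suppose that $\Phi_w$ has no non-empty consistent subset. Then we can list its elements as $\tau_1,\ldots,\tau_s$ so that for each $i$, the definition of consistency of $\{\tau_i,\ldots,\tau_s\}$ fails for $\tau_i$ and some pairing $\pi_i$. Let $p_i$ be the probability that the trace at $w$ is $\tau_i$. If a coloring has trace $\tau_i$ and $w$ is not crossed, then switching some chains of $\pi_i$ that contain neighbors of $w$ gives a coloring with trace in $\{\tau_1,\ldots,\tau_{i-1}\}$. This map is injective, because the chains do not change and the switched ones can be recognized by comparing the new trace with $\tau_i$. Hence $p_i\le\eta_w+p_1+\dots+p_{i-1}$, and consequently $1=\sum_ip_i\le2^s\eta_w$. Since $s\le4^d$, we can take $\kappa=6\cdot2^{4^d}$.
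\end{proof}

We need to apply this lemma repeatedly, with the holes moving around inside fixed disks. A \emph{patch} is a multigraph $P$ drawn in the sphere, with a \emph{root} vertex $o$ whose edges are numbered in their cyclic order. By a coloring of $P$ we mean a coloring of $P-o$, and $\Col(P)$ is the set of traces of these colorings at $o$.

A closed disk in $\Sigma$ is \emph{normal} for an embedded graph if its boundary contains no vertex, and each edge that meets the boundary crosses it exactly once. Shrinking the complement of the disk to a point gives a patch. We can \emph{replace} this patch by any other patch whose root has the same degree, and the result is again embedded in $\Sigma$. Whether the crossing edges are colored properly depends only on the trace and on the colors outside of the disk.

A \emph{test} $(Q,w,A)$ consists of a patch $Q$, a vertex $w\neq o$ of degree at most $d$ not adjacent to $o$, and a set $A$ of sequences that intersects every non-empty consistent set of traces at $w$ of colorings of $Q-w$. Let $\Col(Q,w,A)$ be the set of traces at $o$ of those colorings of $Q-w$ whose trace at $w$ is in $A$. For a set $S$ of sequences of the same length, let $S^0=S$, and let $S^{i+1}$ be the union of $S^i$ and of the sets $\Col(Q-w)$ over all tests with the appropriate root degree such that $\Col(Q,w,A)\subseteq S^i$. Let $\cl(S)=\bigcup_iS^i$. Since the sets $S^i$ eventually stabilize, $S'\subseteq\cl(S)$ implies $\cl(S')\subseteq\cl(S)$. We write $\cl(P)$ for $\cl(\Col(P))$.

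\begin{lemma}\label{lem:patches}
Let $G$ be a graph embedded in $\Sigma$, and let $\Delta_1,\ldots,\Delta_m$ be pairwise disjoint normal disks with patches $P_1,\ldots,P_m$. Suppose that the patches can be replaced so that the resulting multigraph has a coloring whose trace in $\Delta_i$ belongs to $\cl(P_i)$ for every $i$. Then $G$ becomes $4$-colorable after deleting the vertices in at most $\kappa g$ of the disks.
\end{lemma}
\begin{proof}
The \emph{rank} of a trace $\tau\in\cl(P_i)$ is the least $j$ such that $\tau\in\Col(P_i)^j$. Choose the replacements and the coloring so that the sum of the ranks of the traces $\tau_1,\ldots,\tau_m$ is minimum. If $\tau_i$ has rank zero, put $P_i$ into $\Delta_i$. If it has rank $j>0$, choose a test $(Q_i,w_i,A_i)$ with $\tau_i\in\Col(Q_i-w_i)$ and $\Col(Q_i,w_i,A_i)\subse\Col(P_i)^{j-1}$, and put $Q_i$ into $\Delta_i$.

Let $H$ be the resulting multigraph and $W$ the set of the vertices $w_i$. Then $W$ is independent and $H-W$ is $4$-colorable. In every coloring of $H-W$, the trace in $\Delta_i$ has rank at most that of $\tau_i$. If $|W|>\kappa g$, then by Lemma~\ref{lem:holes} some coloring of $H-W$ has its trace at $w_i$ in $A_i$ for some $i$. This coloring has a smaller sum of ranks, a contradiction. Hence all but at most $\kappa g$ of the disks contain their original patches.
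\end{proof}

\section{Vertices deep in a disk}\label{sec:disk}

We only use two kinds of tests.

\begin{lemma}\label{lem:tests}
Let $P$ be a patch.
\begin{itemize}
\item[{\rm(a)}] If a reducible disk appears in $P$, its image avoids $o$, and $P'$ is obtained by erasing its interior, then $\Col(P')\subseteq\cl(P)$.
\item[{\rm(b)}] If $v_1v_2v_3v_4$ is a path along the boundary of a face and avoids $o$, then $\Col(P)\subseteq\cl\bigl(\Col(P+v_1v_3)\cup\Col(P+v_2v_4)\bigr)$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), put $w$ into the erased disk and join it to all corners. Let $A$ consist of the colorings of the ring that extend to the disk.

For (b), put $w$ into the face and join it to $v_1,\ldots,v_4$. Let $A$ consist of the traces in which $v_1$ differs from $v_3$ or $v_2$ differs from $v_4$. If a member of a consistent set of traces is not in $A$, we can assume that it is $(1,2,1,2)$. For the pairing $\{\{1,3\},\{2,4\}\}$, some block is a singleton, and switching it gives a member of $A$.
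\end{proof}

The next lemma says that leaving vertices uncolored does not take us out of the closure, as long as their depth is at least logarithmic in the size of the boundary. We reduce the patch without decreasing the depth; once it is irreducible, it is too shallow to contain them.

\begin{lemma}\label{lem:deep}
Let $M$ and $r$ be positive integers such that $\gamma M<(1+1/\gamma)^{r-1}$. Let $P$ be a patch, and let $h:V(P)\to\{-1,0,\ldots,r\}$ satisfy $h^{-1}(-1)=\{o\}$, $|h^{-1}(0)|\le M$, and $|h(u)-h(v)|\le1$ for every edge $uv$. If $X\subseteq h^{-1}(r)$, then $\Col(P-X)\subseteq\cl(P)$.
\end{lemma}
\begin{proof}
Choose a counterexample for which the triple
$$\Bigl(|V(P)|,\ \sum_f\max(|f|-3,0),\ |E(P)|\Bigr)$$
is lexicographically smallest, where the sum is over the faces. Clearly $X\ne\emptyset$.

Suppose that a subgraph $P'$ has fewer vertices, contains $o$ with all its edges, and satisfies $\Col(P')\subseteq\cl(P)$. Then
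$$\Col(P-X)\subseteq\Col(P'-X)\subseteq\cl(P')\subseteq\cl(P),$$
a contradiction. Hence, by Lemma~\ref{lem:tests}(a), no reducible disk avoiding $o$ appears in $P$. Using Theorem~\ref{thm:4ct} in the same way, we see that $P$ is connected, that it has no cutvertex other than possibly $o$, and that no $2$-cycle in $P-o$ separates a vertex from $o$. In particular, $P$ has at least three vertices.

\claim{cl:level}{No face of length at least four has consecutive vertices $v_1,v_2,v_3$ such that $v_1\neq v_3$ and $h(v_1)=h(v_3)$.}
\begin{subproof}
Otherwise, note that $v_1,v_3\neq o$, and let $P_1$ be obtained by drawing an edge $v_1v_3$ in the face. The lemma holds for $P_1$, and $\Col(P_1)\subseteq\Col(P)$. If $v_1$ or $v_3$ is in $X$, or if they are adjacent in $P$, then $\Col(P-X)=\Col(P_1-X)\subseteq\cl(P)$. If not, let $P_2$ be obtained by contracting the new edge. The lemma holds for $P_2$ as well, $\Col(P_2)\subseteq\Col(P)$, and
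$$\Col(P-X)=\Col(P_1-X)\cup\Col(P_2-X)\subseteq\cl(P).$$
In both cases we have a contradiction.
\end{subproof}

If $o$ were a cutvertex, then two consecutive neighbors of $o$ in different components of $P-o$ would contradict (\ref{cl:level}). Thus $P$ is $2$-connected and its faces are bounded by cycles.

Suppose that a face has length at least four, and let $v_2$ be a vertex of this face with the largest value of $h$, say $i$. By (\ref{cl:level}), the face contains a path $v_1v_2v_3v_4$ on which $h$ has the values $i-1,i,i,i-1$. This path avoids $o$, and $v_1,v_4\notin X$. The lemma holds for $P+v_1v_3$ and for $P+v_2v_4$, so both $\Col(P+v_1v_3-X)$ and $\Col(P+v_2v_4-X)$ are contained in $\cl(P)$. If $v_2$ or $v_3$ is in $X$, then one of these sets is equal to $\Col(P-X)$. Otherwise, we apply Lemma~\ref{lem:tests}(b) to $P-X$. Either way $\Col(P-X)\subseteq\cl(P)$, a contradiction.

Therefore, all faces have length at most three. Those of length two are incident with $o$, as otherwise we could delete an edge. It follows that $P-o$ is simple, and every cycle of $P-o$ bounds a triangulated disk on the side not containing $o$.

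Fix $x\in X$. For $0\le i\le r-1$, let $A_i$ be the vertex set of the component containing $x$ in the subgraph induced by $\{v:h(v)>i\}$, and let $N_i\subseteq h^{-1}(i)$ be the set of neighbors of $A_i$ outside of $A_i$. All faces incident with $A_i$ are triangles avoiding $o$. Thus the union of $A_i$ with the incident edges and faces is a face of $P[N_i]$, and $o$ lies in a different face of $P[N_i]$. Consequently, some cycle of $P[N_i]$ separates $A_i$ from $o$, and Lemma~\ref{lem:iso} gives $|A_i|\le\gamma|N_i|$. Since $A_{i-1}\supseteq A_i\cup N_i$ for $i\ge1$, we conclude that
$$(1+1/\gamma)^{r-1}\le|A_0|\le\gamma|N_0|\le\gamma M,$$
contrary to the assumption.
\end{proof}

\section{Flat graphs}\label{sec:flat}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Let $M=R^8$ and $r=\lfloor R/3\rfloor$, where $R\ge10$ is large enough that $\gamma M<(1+1/\gamma)^{r-1}$. Let $k=\kappa gM^3$ and assume that $L>10RN\kappa gM^2$. Call a vertex \emph{tame} if at most $M$ vertices are at distance at most $R$ from it. We use the standard fact that if the subgraph induced by a ball of radius $\rho$ contains a non-contractible cycle, then it contains one of length at most $2\rho+1$, namely a fundamental cycle of a breadth-first search tree.

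\claim{cl:tame}{Every non-contractible cycle $C$ contains at least $L/(10R)$ tame vertices.}
\begin{subproof}
Let $U$ be the set of tame vertices of $C$, and let $Z$ be a maximal set of other vertices of $C$ at pairwise distance greater than $2R$. Every vertex of $C$ is within distance $2R$ of $U\cup Z$. Hence $U\cup Z$ is contained in a tree with $\ell\le(4R+1)(|U|+|Z|)$ edges, and $C$ lies in a ball of radius $\ell+2R$. The bound on the edge-width implies that $\ell\ge L$. The balls of radius $R$ around the vertices of $Z$ are disjoint, and so flatness gives
$$R^8|Z|\le R^6\ell\le5R^7(|U|+|Z|).$$
Thus $|Z|\le|U|$ and $L\le\ell\le10R|U|$.
\end{subproof}

\claim{cl:round}{Let $G'$ be a subgraph of $G$ and let $Y\subseteq V(G')$ be a set of tame vertices whose pairwise distances in $G$ exceed $R$. If $G'-Y$ is $4$-colorable, then there is a set $Z\subseteq Y$ of size at most $\kappa g$ such that $G'$ becomes $4$-colorable after deleting the edges contained in the balls of $G$ of radius $r+1$ around the vertices of $Z$.}
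\begin{subproof}
For $y\in Y$, let $B_y$ be the subgraph of $G$ induced by the ball of radius $r$ around $y$. All its cycles are contractible, and so each boundary curve of a thin neighborhood of $B_y$ bounds a disk. One of these disks, say $\Delta_y$, contains $B_y$, since otherwise $\Sigma$ would be simply connected. This disk is normal, and each edge crossing its boundary joins a vertex at distance $r$ from $y$ to one at distance $r+1$. The boundaries of the disks $\Delta_y$ are disjoint, and as $\Sigma$ is not the sphere, any two of the disks are disjoint or nested. Keep only the maximal ones. They cover $Y$.

Consider the patch $P_y$ of $G'$ in a maximal disk $\Delta_y$. Let $S_y$ be the set of vertices at distance exactly $r$ from $y$ in $G$. Define $h(o)=-1$, and for any other vertex $v$ of $P_y$, let $h(v)$ be the minimum of $r$ and the distance from $v$ to $S_y$ in $G$. Then $h$ satisfies the assumptions of Lemma~\ref{lem:deep} and has value $r$ on all vertices of $Y$ in $\Delta_y$. Hence the trace in $\Delta_y$ of a coloring of $G'-Y$ belongs to $\cl(P_y)$.

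By Lemma~\ref{lem:patches}, the part of $G'$ outside of some at most $\kappa g$ of the disks is $4$-colorable. Delete the edges crossing the boundaries of these disks, and color their interiors by Theorem~\ref{thm:4ct}.
\end{subproof}

We construct the sets $F_j$ one by one, each with a set $Z_j$ of at most $\kappa gM$ tame vertices. Suppose that $Z_1,\ldots,Z_{j-1}$ have been defined, and let $Y$ be the set of tame vertices at distance greater than $R$ from all of them. At most $N\kappa gM^2$ tame vertices are not in $Y$. By (\ref{cl:tame}), the graph $G-Y$ has no non-contractible cycle. Thus it is planar, and so $4$-colorable.

Greedily partition $Y$ into $M$ classes in which the pairwise distances exceed $R$. Add the classes to $G-Y$ one at a time, applying (\ref{cl:round}) to each. Let $Z_j$ be the union of the resulting sets $Z$, and let $F_j$ consist of the edges contained in the balls of radius $r+1$ around the vertices of $Z_j$. Then $G-F_j$ is $4$-colorable, $|F_j|\le\kappa gM^3=k$, and the ends of these edges have degree at most $M$. The sets $F_j$ are pairwise disjoint, since $2r+2\le R$.
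\end{proof}

\section{Growth in random maps}\label{sec:growth}

Let $\PP(a,b)$ be the set of rooted polyhedral maps in $\Sigma$ with $a$ vertices and $b$ faces. The triangulations are the case $b=2a-2\chi$. This section is devoted to the following estimate.

\begin{theorem}\label{thm:growth}
Let $\epsilon,\delta>0$, let $R$ be sufficiently large in terms of $\Sigma$, $\epsilon$ and $\delta$, and then let $n$ be sufficiently large. Suppose that $a\le n$ and $b\ge(1/2+\epsilon)a$. Then in all but a fraction $1/n$ of the maps in $\PP(a,b)$, every tree with $\ell\ge\delta\log n$ edges has at most $R^5\ell$ vertices within distance $R$.
\end{theorem}

We pass from polyhedral maps to arbitrary quadrangulations at a polynomial cost, as was done in~\cite{diam} to estimate the diameter of random planar graphs. Throughout the section, constants (including those in $n^{O(1)}$) depend only on $\Sigma$ and $\epsilon$. We need the following known results.

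\begin{itemize}
\item[(M1)] Rooted bipartite quadrangulations of $\Sigma$ are in bijection with rooted one-face maps in $\Sigma$ (loops and parallel edges allowed) whose vertices carry positive integer labels, where the root vertex has label $1$ and the labels of adjacent vertices differ by at most one. For $i\ge1$, the number of vertices with label $i$ equals the number of vertices at distance $i$ from the root vertex of the quadrangulation~\cite{CMS,CD}.
\item[(M2)] The generating function of rooted planar maps, including the map with no edges, by vertices and faces is $pq(1-2p-2q)$, where $p=x/(1-p-2q)$ and $q=y/(1-2p-q)$~\cite{Tut68,Arq}.
\item[(M3)] For $i,j\ge1$, the number of rooted non-separable planar maps with $i+1$ vertices and $j+1$ faces is the coefficient of $x_1^iy_1^j$ in $uv(1-u-v)$, where $u=x_1/(1-v)^2$ and $v=y_1/(1-u)^2$~\cite{BT}.
\item[(M4)] The number of rooted $3$-connected planar maps with $i+1$ vertices and $j+1$ faces is asymptotic to $\frac{1}{3^5ij}\binom{2i}{j+3}\binom{2j}{i+3}$, uniformly as $\max(i,j)\to\infty$~\cite{BW}.
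\end{itemize}

Call a pair of real numbers $(\alpha,\beta)$ \emph{admissible} if $1/4\le\alpha\le1/\epsilon$, $1/3\le\beta\le n$, and
$$\frac{4\alpha\beta}{(1+\alpha)(1+\beta)}=1-\eta,\qquad\text{where }\eta=\frac{1}{n(1+\alpha)}.$$
Given such a pair, let $X=\alpha/(1+\beta)^2$ and $Y=\beta/(1+\alpha)^2$. The \emph{weight} of a polyhedral map $G$ with $a$ vertices and $b$ faces is $w(G)=X^aY^b$.

\begin{lemma}\label{lem:lower}
If $a\le n$ is sufficiently large and $(1/2+\epsilon)a\le b\le2a-2\chi$, then $|\PP(a,b)|X^aY^b\ge n^{-O(1)}$ for some admissible pair.
\end{lemma}
\begin{proof}
Suppose first that $a\le b$. We use a fixed polyhedral map $G_0$ in $\Sigma$ with $a_0$ vertices and $b_0$ faces. If $b\ge3a/2$, it is a triangulation. Otherwise, it is a map with a triangular face and with $b_0<a_0$, for instance a cubic one. Let $a'=a-a_0+3$ and $b'=b-b_0+2$. In both cases $a'\le b'\le2a'-4$.

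By Euler's formula, each $3$-connected planar map with $a'$ vertices and $b'$ faces has a triangular face. Gluing it to $G_0$ along triangular faces gives a polyhedral map with $a$ vertices and $b$ faces, and each map arises in $n^{O(1)}$ ways. By (M4), with $i=a'-1$ and $j=b'-1$,
$$|\PP(a,b)|\ge n^{-O(1)}\binom{2i}{j}\binom{2j}{i}.$$
If $a>b$, then by duality the same inequality holds for some $i=a-O(1)$ and $j=b-O(1)$. In either case $2i-j\ge3$ and $2j-i\ge\epsilon i$.

Let $\alpha_0=i/(2j-i)$, $\alpha=(1-1/n)\alpha_0$ and $\beta=j/(2i-j)$. Then $(\alpha,\beta)$ is admissible. The numbers
$$\binom{2i}{j}\frac{\beta^j}{(1+\beta)^{2i}}\qquad\text{and}\qquad\binom{2j}{i}\frac{\alpha_0^i}{(1+\alpha_0)^{2j}}$$
are the largest terms of binomial distributions, and so they are at least $1/(2i+1)$ and $1/(2j+1)$, respectively. Replacing $\alpha_0$ by $\alpha$ loses at most a constant factor, and replacing $X^iY^j$ by $X^aY^b$ loses at most $n^{O(1)}$.
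\end{proof}

For a rooted map $G$, let $\nu_R(G)$ be the number of vertices at distance between $1$ and $R$ from the root vertex.

\begin{lemma}\label{lem:moment}
There exists a constant $c_0>0$ such that for every $R\ge1$, all sufficiently large $n$ and every admissible pair,
$$\sum_Gw(G)\,(1+c_0R^{-4})^{\nu_R(G)}\le n^{O(1)},$$
where the sum is over all rooted polyhedral maps in $\Sigma$.
\end{lemma}
\begin{proof}
Let $s=\alpha/(1+\beta)$ and $t=\beta/(1+\alpha)$, so that $4st=1-\eta$ and $s=O(1)$. Let $m=1/(1+2s+2t)$ and
$$p=ms,\quad q=mt,\quad x=m^2s(1+s),\quad y=m^2t(1+t),\quad u=\frac{s}{1+s},\quad v=\frac{t}{1+t}.$$
Further, let
$$D=\frac{pq(1-2p-2q)}{xy}=\frac{1}{m(1+s)(1+t)},\qquad x_1=xD^2,\qquad y_1=yD^2,$$
$$F=\frac{uv(1-u-v)}{x_1y_1}=(1-st)(1+s)(1+t).$$
These numbers satisfy the equations in (M2) and (M3), and $x_1F=X$ and $y_1F=Y$. All of them, as well as $1-u$ and $1-v$, lie between $n^{-O(1)}$ and $n^{O(1)}$. Since $4st<1$, the Jacobians of both systems have spectral radius less than one at these solutions. The systems have non-negative coefficients, and so $(p,q)$ and $(u,v)$ are their least non-negative solutions, that is, the values of the corresponding power series.

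We now use the classical substitution of~\cite{MS}. The \emph{radial graph} of a map has a black vertex for each vertex, a white vertex for each face, and an edge for each corner. Passing to radial graphs, we see that $F$ counts the simple quadrangulations of a $4$-gon with weights $x_1$ and $y_1$ on the internal black and white vertices. Similarly, $D$ counts the quadrangulations of a $2$-gon, including a single edge, with weights $x$ and $y$.

Given $G$, fill each face of its radial graph with a simple quadrangulation of a $4$-gon, and then replace each edge by a quadrangulation of a $2$-gon. The radial graph of $G$ is simple and all its $4$-cycles are facial. Hence $G$ and the fillings can be recovered, by collapsing the maximal disks bounded by $2$-cycles and then emptying the maximal disks bounded by $4$-cycles. A quadrangulation of $\Sigma$ with $l$ vertices has $l-\chi$ faces and $2(l-\chi)$ edges. Thus, with weights $x$ and $y$ on the vertices, the quadrangulations obtained from $G$ have total weight $w(G)(D^2F)^{-\chi}$. They inherit a root at the root vertex of $G$, and the vertices counted by $\nu_R(G)$ are at an even distance at most $2R$ from it.

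Let $\theta=c_0R^{-4}$. Define $w_i=y$ for odd $i$, $w_i=(1+\theta)x$ for even $i\le2R$, and $w_i=x$ for even $i>2R$. By (M1), it suffices to prove that the labelled one-face maps have total weight $n^{O(1)}$ when a vertex with label $i$ has weight $w_i$. The point is that the positivity of the labels pays for the factors $1+\theta$.

\claim{cl:super}{If $c_0$ is small enough, then there are positive numbers $P_0,P_1,\ldots$, at most $p$ for even indices and at most $q$ for odd indices, such that $P_i(1-P_{i-1}-P_i-P_{i+1})\ge w_i$ for all $i\ge1$.}
\begin{subproof}
Let $K=R+1$ and $\zeta=c_1/K^2$, where $c_1>0$ is a small constant. We can assume that $\eta\le\zeta$. For $j\ge0$, let
$$e_j=\zeta\,\frac{\max(K-j,0)^2}{K^2},\qquad f_j=\frac{s(e_j+e_{j+1})}{1+(4s+1)\zeta},$$
and let $P_{2j}=p(1-e_j)$ and $P_{2j+1}=q(1-f_j)$.

For $i=2j+1$, the left-hand side of the required inequality is
$$y(1-f_j)\Bigl(1+f_j+\frac{(4s+1)\zeta f_j}{1+t}\Bigr).$$
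This is at least $y$, because $f_j\le1/2$ and $(1+t)f_j\le2\zeta(s+st)\le(4s+1)\zeta/2$.

For $i=2j$, the left-hand side is
$$x(1-e_j)\Bigl(1+\frac{se_j+t(f_{j-1}+f_j)}{1+s}\Bigr).$$
If $j>R$, then $e_j=0$ and this is at least $x$. If $1\le j\le R$, then
$$t(f_{j-1}+f_j)=\frac{1-\eta}{1+(4s+1)\zeta}\Bigl(e_j+\frac{\zeta}{2K^2}\Bigr),$$
and the left-hand side is at least $x\bigl(1+\frac{\zeta}{2K^2(1+s)}-O(\zeta^2)\bigr)$. For suitably small $c_1$ and $c_0$, this is at least $(1+\theta)x$.
\end{subproof}

By (\ref{cl:super}) and induction on the height, the rooted plane trees with positive labels and with root label $i$ have total weight at most $P_i$. Consequently, the sequences of trees that can be attached in one corner of a vertex with label $i$ have total weight at most $1/(1-P_{i-1}-P_i-P_{i+1})\le P_i/w_i$.

As in~\cite{CMS}, repeatedly delete the leaves of a one-face map, but keep both ends of the root edge. A remaining vertex with label $i$ and degree $l\ge1$, together with the trees in its corners, contributes at most $w_i(P_i/w_i)^l$. This is at most $p^l/x^{l-1}$ for even $i$ and at most $q^l/y^{l-1}$ for odd $i$. For $l=2$, these bounds are $u$ and $v$.

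The remaining map is a subdivision of one of finitely many rooted maps, and its branch vertices contribute $n^{O(1)}$. The labels are determined by their increments along the edges; the increment $0$ preserves the parity and the increments $\pm1$ change it. Hence the sum over the length and the increments of one subdivided edge is bounded by a constant multiple of the sum of the entries of
$$\sum_{l\ge0}A^l=(I-A)^{-1},\qquad\text{where }A=\begin{pmatrix}u&2v\\2u&v\end{pmatrix}.$$
Since $\det(I-A)=\eta(1-u)(1-v)\ge n^{-O(1)}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
We can assume that $a\ge\delta\log n$ and $\PP(a,b)\neq\emptyset$. Take the admissible pair from Lemma~\ref{lem:lower}, and note that
$$XY^2=\frac{\alpha}{(1+\alpha)^4}\Bigl(\frac{\beta}{1+\beta}\Bigr)^2$$
is bounded below by a positive constant. For $\ell\ge2$, let $\BB_\ell$ be the set of maps in $\PP(a,b)$ that contain a tree with $\ell$ edges and with more than $R^5\ell$ vertices within distance $R$.

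Given $G\in\BB_\ell$, cut the surface open along such a tree. The hole is bounded by a cycle of length $2\ell$. Put a new vertex into it, adjacent to all vertices of this cycle, and root the resulting map $G'$ at the new vertex. The faces of $G'$ are bounded by cycles. Two old faces that shared an edge of the tree now share at most one vertex, and two that shared another edge still share it. Since facial cycles of $G$ are induced, an old face that shares two vertices with a new one shares an edge with it. Thus $G'$ is polyhedral.

The map $G'$ has $a+\ell$ vertices and $b+2\ell$ faces, and $\nu_{R+1}(G')>R^5\ell$. To recover $G$, it suffices to specify a non-crossing matching of the $2\ell$ edges around the root vertex and a new root, which can be done in $O(4^\ell n)$ ways. By Lemmas~\ref{lem:lower} and~\ref{lem:moment},
$$\frac{|\BB_\ell|}{|\PP(a,b)|}\le n^{O(1)}\Bigl(\frac{4}{XY^2}\Bigr)^{\ell}\bigl(1+c_0(R+1)^{-4}\bigr)^{-R^5\ell}\le n^{O(1)}e^{-c_0R\ell/2}$$
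when $R$ is large. The exponent of $n$ does not depend on $R$. Hence, for large $R$, the sum over $\ell\ge\delta\log n$ is at most $1/n$.
\end{proof}

\section{Random graphs on surfaces}\label{sec:random}

We use the following estimate, due to Gim\'enez and Noy~\cite{GN} and Chapuy et al.~\cite{CFGMN} for graphs, and to Tutte~\cite{Tut62} and Gao~\cite{Gao} for triangulations.

\begin{theorem}\label{thm:count}
Let $\CC$ be either $\GG$ or $\TT$. There exists $\lambda>1$ such that for every surface $\Pi$ of Euler genus $h\ge0$,
$$|\CC_\Pi(n)|/n!=\Theta\bigl(n^{5h/4-7/2}\lambda^n\bigr).$$
\end{theorem}

The next lemma follows by the cutting argument of Bender, Gao and Richmond~\cite{BGR}.

\begin{lemma}\label{lem:width}
There exists $\delta>0$ such that almost all members of $\TT_\Sigma(n)$ have edge-width at least $\delta\log n$, and almost all members of $\GG_\Sigma(n)$ have no embedding in $\Sigma$ of face-width less than $\delta\log n$.
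\end{lemma}
\begin{proof}
Suppose that the width is $\ell$. Cut a triangulation along a non-contractible $\ell$-cycle, or a graph along a simple non-contractible curve meeting it in $\ell$ vertices only, duplicating the vertices on the cut. Cap each of the one or two holes by a disk. In a triangulation, put into the cap a vertex adjacent to its whole boundary. In a graph, if the boundary of the cap contains $l$ vertices, put into the cap a cycle of length $l+3$ and join $l$ consecutive vertices of the cycle to them by a matching.

The result has $n'=n+O(\ell+1)$ vertices. The original can be recovered from one marked new vertex in each cap and one of $2^{O(\ell+1)}$ further choices, since the new cycles consist of vertices of degree at most three. We label the results in all possible ways and apply Theorem~\ref{thm:count}. Up to a factor $2^{O(\ell+1)}$, the proportion of members with a one-sided cut is at most $n\cdot n^{-5/4}$, and with a two-sided non-separating cut at most $n^2\cdot n^{-5/2}$. For a cut separating $\Sigma$ into parts of Euler genera $g_1,g_2\ge1$, it is at most
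$$n^{7/2-5g/4}\sum_{n_1+n_2=n'}n_1^{5g_1/4-5/2}\,n_2^{5g_2/4-5/2}=O(n^{-1/4}).$$
For small $\delta$, the sum of $2^{O(\ell+1)}n^{-1/4}$ over $\ell<\delta\log n$ tends to zero.
\end{proof}

For the rest of the paper, let $L=\lfloor\frac{\delta}{10}\log n\rfloor$.

If a graph $G$ has exactly one non-planar $3$-connected component $C$, we call $C$ the \emph{core} of $G$. Then $G$ arises from $C$ by replacing each edge $uv$ by a \emph{network} between $u$ and $v$ that is planar together with the edge $uv$, and by adding planar blocks and components. An edge $uv$ of $C$ is \emph{absent} if $uv\notin E(G)$. The network of any edge has a coloring in which $u$ and $v$ differ. The network of an absent edge also has one in which they agree, by Theorem~\ref{thm:4ct} applied after identifying $u$ with $v$. Hence,
\claim{cl:absent}{if $F$ is a set of absent edges and $C-F$ is $4$-colorable, then $G$ is $4$-colorable.}

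Note that $G$ embeds in $\Sigma$ if and only if $C$ does. We need two further facts. A graph embedded in $\Sigma$ with face-width at least three has a core, and the induced embedding of the core is polyhedral with the same face-width~\cite{RV,MT}. Also, the number of polyhedral embeddings of a graph in $\Sigma$ is bounded by a constant depending only on $\Sigma$~\cite{MR}.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Fix $\epsilon$ with $0<\epsilon\le1/10$, and let $G$ be a uniformly random member of $\GG_\Sigma(n)$. By Lemma~\ref{lem:width}, with probability $1-o(1)$ it has a core $C$ with a polyhedral embedding of edge-width at least $10L$. Let $a$, $m$ and $b=m-a+\chi$ be the numbers of vertices, edges and faces of this embedding.

First, we show that $C$ is unlikely to be almost cubic. Suppose that $2m-3a<3\epsilon a$. Then the number of non-adjacent pairs of vertices of $C$ on a common face is at least $\sum_f(|f|-3)=3a-m-3\chi\ge a$. Joining such a pair by an edge $e$ gives a member of $\GG_\Sigma(n)$ with core $C+e$. Both ends of $e$ have degree at least four in $C+e$, and $C+e$ has at most $2(2m+2-3a)\le7\epsilon a$ edges with this property. Counting separately for each $a$, we see that this case has probability at most $7\epsilon$. In the remaining case, $b\ge(1/2+\epsilon)a$.

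The number of members of $\GG_\Sigma(n)$ with a given core depends only on $a$ and $m$. Hence, conditioned on $m$ and on its vertex set, $C$ is uniformly distributed among the non-planar $3$-connected graphs embeddable in $\Sigma$. Each of them has a bounded number of polyhedral embeddings. By Theorem~\ref{thm:growth}, we can therefore fix a large $R$ such that $C$ has an $(R,L)$-flat embedding with probability at least $1-7\epsilon-o(1)$.

Let $k$ be given by Theorem~\ref{thm:flat} and let $N$ be any fixed integer. Let $\BB$ be the set of graphs in $\GG_\Sigma(n)$ that are not $4$-colorable and whose core has an $(R,L)$-flat embedding. For each such core, fix sets $F_1,\ldots,F_N$ as in Theorem~\ref{thm:flat}, in a way that depends only on the graph and the relative order of its labels.

Consider $G\in\BB$ and $j\le N$. By (\ref{cl:absent}), none of the $N$ sets consists of absent edges. We make all edges of $F_j$ absent as follows. If $uv\in F_j\cap E(G)$ forms its whole network, we subdivide it; otherwise, we delete it. Suppose that this creates $i$ new vertices. We give them distinct labels from $\{1,\ldots,n+i\}$ in all $(n+i)!/n!$ ways, and give the remaining labels to the old vertices in their original order.

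The resulting graph $G'\in\GG_\Sigma(n+i)$ has the same ordered core as $G$. Since the sets are disjoint, $F_j$ is the only one that consists of edges absent in $G'$. Thus $G'$ determines $j$, and then $G$ is determined by saying which edges of $F_j$ were subdivided and which were deleted. By Theorem~\ref{thm:count},
$$N\,\frac{|\BB|}{n!}\le3^k\sum_{i=0}^k\frac{|\GG_\Sigma(n+i)|}{(n+i)!}\le K\,\frac{|\GG_\Sigma(n)|}{n!},$$
where $K$ does not depend on $N$. The probability that $G$ is not $4$-colorable is therefore at most $7\epsilon+K/N+o(1)$. We let $N\to\infty$ and then $\epsilon\to0$.
\end{proof}

In a triangulation we cannot simply subdivide an edge, and so we need a way to triangulate a face without restricting its colorings.

\begin{lemma}\label{lem:universal}
For $i\in\{4,5,6\}$, there is a triangulated disk $W_i$ whose ring is an induced $i$-cycle, such that every coloring of the ring extends to $W_i$.
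\end{lemma}
\begin{proof}
Inside a $4$-cycle $v_1v_2v_3v_4$, draw a triangle $y_1y_2y_3$, and join $y_1$ to $v_1,v_2$, the vertex $y_2$ to $v_2,v_3$, and $y_3$ to $v_3,v_4,v_1$. Every coloring of the $4$-cycle with at least three colors extends. Indeed, if $v_1$ and $v_3$ differ, we give their colors to $y_2$ and $y_1$, respectively, and color $y_3$ last. Otherwise, we start by giving $y_3$ the color of $v_2$.

To obtain $W_4$, join a new vertex to two opposite vertices of the ring and fill both $4$-faces as above. If the two vertices have the same color, we give the new vertex a color not used on the ring; otherwise, any proper choice works. To obtain $W_5$ and $W_6$, join a new vertex to the first, third and fifth vertex of the ring, and fill the $4$-faces with copies of $W_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triang}]
Fix a large $R\ge64$. Call $G\in\TT_\Sigma(n)$ \emph{typical} if its edge-width is at least $10L$ and every tree with $\ell\ge L$ edges has at most $(2R)^5\ell$ vertices within distance $2R$. By Lemma~\ref{lem:width} and Theorem~\ref{thm:growth}, almost all triangulations are typical. Let $k$ be given by Theorem~\ref{thm:flat} and let $N$ be any fixed integer. In the rest of the proof, ``bounded'' means bounded in terms of $\Sigma$ and $k$.

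Let $H$ be a triangulation of $\Sigma$ with vertex set $\{1,\ldots,h\}$ and let $S\subseteq E(H)$. The \emph{clusters} of $S$ are the classes of the equivalence on $S$ generated by sharing a face. Suppose that every cluster has at most $k$ edges. Subdivide each edge of $S$ once, obtaining a graph $H^*$, and glue a copy of $W_i$ into each face of length $i\ge4$, in any position. The result is a triangulation $G$, whose new vertices are unlabelled. We call $(H,S,G)$ an \emph{expansion}, and $H^*$ a \emph{skeleton} of $G$.

By Lemma~\ref{lem:universal}, if $H-S$ is $4$-colorable, then so is $G$. If $G$ is typical, then $H$ is $(R,L)$-flat, since subdivision at most doubles the lengths and $2(2R)^5\le R^6$.

Let $z(G)\ge1$ be the number of subgraphs of a triangulation $G$ that are its skeletons. Give the expansion $(H,S,G)$ the weight $1/(h!\,z(G))$. An expansion with $n$ vertices corresponds to $n!/h!$ labelled triangulations with a distinguished skeleton, so these expansions have total weight $|\TT_\Sigma(n)|/n!$. Call an expansion \emph{bad} if $G$ has $n$ vertices, is typical, and is not $4$-colorable. The total weight $B$ of the bad expansions is the number of typical members of $\TT_\Sigma(n)$ that are not $4$-colorable, divided by $n!$.

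For each $(R,L)$-flat $H$, fix sets $F_1,\ldots,F_N$ as in Theorem~\ref{thm:flat}. Consider a bad expansion $(H,S,G)$ and an index $j\le N$. None of the $N$ sets is contained in $S$. Remove from $S$ all clusters that share a face with an edge of $F_j$, add $F_j$, and call the result $S'$. Let $(H,S',G')$ be an expansion that agrees with $(H,S,G)$ in all faces of $H$ not incident with a removed or added edge. Only a bounded number of faces of $H$ are affected.

\claim{cl:ratio}{The ratio $z(G')/z(G)$ is bounded above.}
\begin{subproof}
Let $\mathcal{F}$ consist of the faces of $G'$ that lie in an affected face of $H$ or are incident with an end of an edge of $F_j$. By the bound on the degrees in Theorem~\ref{thm:flat}, the size of $\mathcal{F}$ is bounded.

Consider any skeleton of $G'$. The \emph{region} of one of its clusters is the union of the faces of the skeleton incident with the cluster. A region consists of a bounded number of faces of $G'$ and is connected in the dual of $G'$, which is cubic. Hence there is a bounded number of possibilities for the clusters whose regions contain a face of $\mathcal{F}$. Discard these clusters, by adding to the skeleton everything in their regions.

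The remaining regions consist of faces common to $G$ and $G'$. We claim that emptying them in the same way gives a skeleton of $G$. We only need to check that suppressing the subdividing vertices creates no parallel edges. It creates none in $G'$. An edge of $G$ that is not in $G'$ either has an end inside an affected face of $H$, or has an end subdividing a removed edge, or belongs to $F_j$. By the choice of $\mathcal{F}$, none of these is parallel to an edge of a remaining cluster. We have thus mapped the skeletons of $G'$ to skeletons of $G$ with bounded fibers.
\end{subproof}

The set $F_j$ is the only one of $F_1,\ldots,F_N$ contained in $S'$. Hence $(H,S',G')$ determines $j$, and it determines $(H,S,G)$ up to a bounded number of choices. The number of vertices of $G'$ differs from $n$ by a bounded amount. By (\ref{cl:ratio}) and Theorem~\ref{thm:count}, we obtain
$$NB\le K\,\frac{|\TT_\Sigma(n)|}{n!},$$
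where $K$ does not depend on $N$. Therefore, the proportion of triangulations in $\TT_\Sigma(n)$ that are not $4$-colorable is at most $K/N+o(1)$. Since $N$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
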